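\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Hilb}{\mathscr{H}}
\newcommand{\Ipr}{\mathcal{I}_{\mathrm{pr}}}
\newcommand{\srat}{\sigma_{\mathrm{rat}}}
\newcommand{\spr}{\widetilde{\sigma}_{\mathrm{pr.rat}}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\eps}{\varepsilon}

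\title{\bfseries Short elementary proofs of the pretentious mean ergodic theorem
and of the joint ergodicity criterion for additive and multiplicative actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charamaras proved a mean ergodic theorem for finitely generated multiplicative
actions, and determined when such an action is jointly ergodic with an additive
one. The original arguments rest on Hal\'asz's mean value theorem. We give short
proofs of both results, in full generality, without Hal\'asz's theorem, the prime
number theorem or the spectral theorem. All we need to know about the
distribution of primes comes from Euler's product and one binomial coefficient.
The main step is to pair up primes that act by the same transformation and have
an almost fixed ratio. By Tur\'an's variance estimate, the existence of such
pairs forces the ergodic averages to vary slowly.
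\end{abstract}

\tableofcontents

\section{Introduction}

Many questions about primes are questions about mean values of multiplicative
functions. The prime number theorem, for example, amounts to saying that the
Liouville function $\lambda$ has mean value zero. Call a completely
multiplicative function \emph{finitely generated} if it takes finitely many
values on the primes. A special case of a theorem of Hal\'asz \cite{Hal} asserts
that every such function bounded by $1$ has a mean value, and evaluates it.

Motivated by work of Bergelson and Richter \cite{BR}, Charamaras \cite{Cha}
extended this statement to measure-preserving actions of $(\N,\times)$ and used
the extension to compare additive and multiplicative actions. The purpose of this
note is to give simpler proofs of the two main results of \cite{Cha}, which we
call Theorems~A and~B as they are called there. We start with the terminology of
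that paper. The letters $p$ and $p'$ always denote primes.

\begin{Definition}
A \emph{multiplicative action} on a probability space $(X,\mu)$ is a sequence
$S=(S_n)_{n\in\N}$ of invertible measure-preserving transformations with
$S_{mn}=S_m\circ S_n$ for all $m,n$. It is \emph{finitely generated} if there are
only finitely many distinct $S_p$. We write $S_nF=F\circ S_n$.
\end{Definition}

\subsection{The pretentious mean ergodic theorem}

For $F\in L^2(X)$ and a bounded completely multiplicative function $f$, put
\[
\D_F(S,f)^2=\frac12\sum_p\frac{\|S_pF-f(p)F\|_2^2}{p},
\qquad
\Hilb_f=\{F\in L^2(X):\D_F(S,f)<\infty\}.
\]
The space $\Hilb_f$ is unchanged if $f$ is altered at finitely many primes.
Let $\Ipr$ be the family of measurable sets whose indicator functions lie in
$\Hilb_1$. The action is \emph{pretentiously ergodic} if every set in $\Ipr$ has
measure $0$ or $1$.

\begin{TheoremA}[Charamaras]
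If $S$ is a finitely generated multiplicative action on $(X,\mu)$ and
$F\in L^2(X)$, then
\begin{equation}\label{eq:A}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N S_nF
=\prod_p\Big(1-\frac1p\Big)\Big(1-\frac{S_p}{p}\Big)^{-1}
\mathbb{E}\big(F\mid\sigma(\Ipr)\big)\qquad\text{in }L^2(X).
\end{equation}
The limit equals $\int_XF\dmu$ for every $F\in L^2(X)$ exactly when $S$ is
pretentiously ergodic.
\end{TheoremA}

The same argument yields the weighted form of this theorem, which is also due to
Charamaras. We state it with the limit written as an Euler product.

\begin{Theorem}\label{thm:weighted}
Let $S$ be as in Theorem~A. Let $f$ be a finitely generated completely
multiplicative function with $|f|=1$, or a Dirichlet character. Then $\Hilb_f$
is a closed subspace of $L^2(X)$. If $P_f$ is the orthogonal projection onto it,
then for every $F\in L^2(X)$,
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\overline{f(n)}S_nF
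=\prod_p\Big(1-\frac1p\Big)\Big(1-\frac{\overline{f(p)}S_p}{p}\Big)^{-1}P_fF
\qquad\text{in }L^2(X).
\]
This limit vanishes if and only if $F\perp\Hilb_f$.
\end{Theorem}

The spectral theorem reduces the convergence of these averages to the scalar
case. This only moves the difficulty, because the scalar case contains the prime
number theorem. In \cite{Cha} it is quoted from Hal\'asz; it can also be derived
from the topological theorem \cite[Theorem~B]{BR}. We assume neither. The scalar
case is simply the one-dimensional instance of our argument
(see Remark~\ref{rem:scalar}).

\subsection{Joint ergodicity of additive and multiplicative actions}

Let $T$ be an ergodic invertible measure-preserving transformation of $(X,\mu)$,
which need not commute with $S$. One calls $T$ and $S$ \emph{jointly ergodic} if
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^NT^nF\cdot S_nG=\int_XF\dmu\int_XG\dmu
\qquad\text{in }L^2(X)
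\]
for all $F,G\in L^\infty(X)$. Write $e(t)=e^{2\pi it}$, and let $\srat(T)$ be the
set of rationals $\alpha\in[0,1)$ for which $e(\alpha)$ is an eigenvalue of $T$.
Let $\spr(S)$ consist of $0$ and of all reduced fractions $a/q$ such that
$\Hilb_\chi\neq\{0\}$ for some primitive Dirichlet character $\chi$ modulo
$q$.\footnote{The wording in \cite{Cha} is that $\Hilb_\psi\neq\{0\}$ for a
character $\psi$ with $\sum_p|\chi(p)-\psi(p)|^2/p<\infty$. This is the same
condition, since the triangle inequality gives $\Hilb_\psi=\Hilb_\chi$ for every
such $\psi$.}

\begin{TheoremB}[Charamaras]
Suppose that $T$ is ergodic and that the multiplicative action $S$ is finitely
generated and pretentiously ergodic. A necessary and sufficient condition for $T$
and $S$ to be jointly ergodic is that $\srat(T)\cap\spr(S)=\{0\}$.
\end{TheoremB}

\subsection{Proof ideas}

\textbf{Proof of Theorem A:}
Let $M(x)=\frac1x\sum_{n\le x}S_n$. Tur\'an's estimate \cite{Tur} shows that
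$M(x)$ is close to a weighted average of the operators $S_pM(x/p)$. Suppose that
many primes $p$ have a partner $p'\approx rp$ with $S_{p'}=S_p$. Then, after
averaging over these pairs,
\[
M(x)\approx S_pM(x/p)\approx S_{p'}M(rx/p')\approx M(rx).
\]
A greedy choice of pairs supplies such ratios $r>1$ arbitrarily close to $1$.
Taking powers of $r$, we find that $M(tx)\approx M(x)$ for every fixed $t>0$.
Tur\'an's estimate now reads $M(x)\approx UM(x)$, for any $U$ that equals $S_p$
for many primes. From here one concludes as in Riesz's proof of the mean ergodic
theorem \cite{Rie}, and Wintner's convolution argument \cite{Win} identifies the
limit. (The limit is found by a convolution in \cite{Cha} as well.)

Proving slow variation first is the strategy of Hildebrand's proofs of Wirsing's
theorem and of the prime number theorem \cite{Hil1,Hil2}. Slow variation of
vector-valued averages like ours is also used by Charamaras, Koutsogiannis and
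Tsinas \cite{CKT}, who obtain it from distribution results of Tenenbaum.
The closest precedents for our argument are \cite{BR} and Richter's proof of the
prime number theorem \cite{Ric}. From them we take the idea of comparing
Tur\'an's estimate over two matched sets. From \cite[Section~3]{Ric} we also take
the use of a binomial coefficient to find primes that are close together but not
too close. Richter matches primes with products of many primes of nearly the same
size, and McNamara \cite{McN} matches them with products of two primes by means
of Selberg's formula. Our contribution is to match primes with \emph{primes}, at
a ratio different from $1$. No almost primes then have to be constructed.

\medskip
\noindent\textbf{Proof of Theorem B:}
As in \cite{Cha}, the argument of Daboussi \cite{Dab} and K\'atai \cite{Kat}
reduces the problem to rational eigenfunctions of $T$. We then treat all
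$q$-periodic weights together, so that both implications follow from the last
sentence of Theorem~\ref{thm:weighted}. This removes the need for the
decomposition theorem for $S$, the Gauss sums and the Daboussi--Delange formula
used in \cite{Cha}.

Apart from basic facts about Hilbert spaces and Dirichlet characters, the only
result we quote is von Neumann's theorem, and only for Theorem~B: if $V$ is
unitary, then $\frac1N\sum_{n\le N}V^nF$ converges to the orthogonal projection
of $F$ onto the fixed vectors of $V$.

\section{Preliminaries}

For a set $\cP$ of primes, let $\ell(\cP)=\sum_{p\in\cP}1/p$. As in \cite{Cha},
we say that $\cP$ contains \emph{many} primes if $\ell(\cP)=\infty$. Since
$\log x\le\prod_{p\le x}(1+\frac1{p-1})\le\exp(1+\sum_{p\le x}\frac1p)$, we have
Euler's bound
\begin{equation}\label{eq:euler}
\sum_{p\le x}\frac1p\ge\log\log x-1\qquad(x\ge2).
\end{equation}

\subsection{Tur\'an's estimate}

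\begin{Lemma}\label{lem:turan}
Let $(a_n)$ be a sequence in the unit ball of a normed space, and let $\cP$ be a
finite set of primes. Then
\[
\limsup_{x\to\infty}\frac1x\bigg\|\ell(\cP)\sum_{n\le x}a_n
-\sum_{p\in\cP}\sum_{n\le x/p}a_{pn}\bigg\|\le\sqrt{\ell(\cP)}.
\]
\end{Lemma}

\begin{proof}
The vector inside the norm is $\sum_{n\le x}(\ell(\cP)-\omega(n))a_n$, where
$\omega(n)$ counts the primes in $\cP$ dividing $n$. The function $\omega$ is
periodic. Over a period, the Chinese remainder theorem makes it a sum of
independent indicators with means $1/p$, so it has mean $\ell(\cP)$ and variance
at most $\ell(\cP)$. Now apply the triangle and Cauchy--Schwarz inequalities.
\end{proof}

\subsection{Pairs of primes with an almost fixed ratio}

\begin{Lemma}\label{lem:pairs}
Colour the primes with finitely many colours, and let $\rho>1$. There is
$r\in(1,\rho]$ with the following property. For every $\eps>0$ there are a set
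$\cP$ containing many primes and a colour-preserving injection $p\mapsto p'$ of
$\cP$ into the primes such that
\begin{equation}\label{eq:pairs}
p<p'\quad\text{and}\quad\Big|\frac r{p'}-\frac1p\Big|\le\frac\eps p
\qquad\text{for all }p\in\cP.
\end{equation}
\end{Lemma}

\begin{proof}
Let $d$ be the number of colours. Choose $0<\eta<\min(1,\rho-1)$ so small that
$c=2\eta+\eta\log(1/\eta)$ satisfies $dc<\log\rho$. Let $y\ge2$ be an integer and
$m=\lfloor\eta y\rfloor<y$. Every prime in $(y,y+m]$ divides $\binom{y+m}m$, and
by the binomial theorem
\[
\binom{y+m}m\le(1+\eta)^{y+m}\eta^{-m}\le e^{cy}.
\]
So there are at most $cy/\log y$ such primes, and
\begin{equation}\label{eq:short}
\sum_{y\le p\le(1+\eta)y}\frac1p\le\frac1y+\frac c{\log y}.
\end{equation}

Select greedily a maximal family of disjoint pairs $\{p,p'\}$ of primes of equal
colour with $1+\eta\le p'/p\le\rho$. For $k\ge1$, consider the unpaired primes of
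one colour in $(\rho^k,\rho^{k+1}]$. If $y$ is the least of them, then by
maximality they all lie in $[y,(1+\eta)y]$. By \eqref{eq:short}, their
reciprocals sum to at most $\rho^{-k}+c/(k\log\rho)$. Summing over the colours
and over $k<K$ gives
\[
\sum_{\substack{p\le\rho^K\\ p\text{ unpaired}}}\frac1p
\le\frac{dc}{\log\rho}\log K+O(1)\qquad\text{as }K\to\infty.
\]
By \eqref{eq:euler}, the sum over all $p\le\rho^K$ is at least $\log K-O(1)$.
Since $dc<\log\rho$, many primes are paired, and hence $\sum1/p=\infty$ over the
smaller members of the pairs.

Finally, some $r\in[1+\eta,\rho]$ has the property that each of its
neighbourhoods contains $p'/p$ for many $p$. Otherwise, by compactness, the last
sum would be bounded by finitely many convergent sums. This $r$ is as required.
\end{proof}

\section{Proof of Theorem A}

We work first in a Hilbert space $H$. Let $(S_n)_{n\in\N}$ be linear operators on
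$H$ such that
\[
\|S_n\|\le1,\qquad S_1=I,\qquad S_{mn}=S_mS_n,\qquad
\{S_p: p\text{ prime}\}\text{ is finite}.
\]
Call an operator $U$ a \emph{frequent generator} if $S_p=U$ for many primes.
Let $H_0$ be the closed subspace of vectors fixed by all frequent generators, and
let $\Pi$ be the orthogonal projection onto $H_0$. For real $x>0$ put
\[
\Sigma(x)=\sum_{n\le x}S_n,\qquad M(x)=\frac{\Sigma(x)}x.
\]
Note that $\|M(x)\|\le1$ and $\|\Sigma(x)-\Sigma(y)\|\le|x-y|+1$.

\begin{Theorem}\label{thm:hilbert}
For every $F\in H$,
\[
\lim_{x\to\infty}M(x)F
=\prod_p\Big(1-\frac1p\Big)\Big(I-\frac{S_p}p\Big)^{-1}\Pi F,
\]
and this limit is zero if and only if $\Pi F=0$.
\end{Theorem}

\subsection{Slow variation and asymptotic invariance}

\begin{Proposition}\label{prop:slow}
As $x\to\infty$, we have
\begin{itemize}
\item[\textup{(i)}] $\|M(tx)-M(x)\|\to0$ for every $t>0$;
\item[\textup{(ii)}] $\|(I-U)M(x)\|\to0$ for every frequent generator $U$.
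\end{itemize}
\end{Proposition}

\begin{proof}
For a fixed finite set $\cP$ of primes, Lemma~\ref{lem:turan} with $a_n=S_n$
gives
\begin{equation}\label{eq:T1}
\bigg\|\ell(\cP)M(x)-\frac1x\sum_{p\in\cP}S_p\Sigma\Big(\frac xp\Big)\bigg\|
\le\sqrt{\ell(\cP)}+o(1).
\end{equation}

(i) Give $p$ the colour $S_p$, fix $\rho>1$, and take $r$ from
Lemma~\ref{lem:pairs}. Given $\eps>0$, the lemma provides a finite set $\cP$ with
$\ell(\cP)\ge\eps^{-2}$ and an injection $p\mapsto p'$ on $\cP$ satisfying
$S_{p'}=S_p$ and \eqref{eq:pairs}. Its image $\cP'$ has
$\ell(\cP')\le\ell(\cP)$. Apply \eqref{eq:T1} to $\cP'$ and $rx$, and multiply by
$r$, to get
\begin{equation}\label{eq:T2}
\bigg\|r\ell(\cP')M(rx)-\frac1x\sum_{p\in\cP}S_p\Sigma\Big(\frac{rx}{p'}\Big)\bigg\|
\le r\sqrt{\ell(\cP)}+o(1).
\end{equation}
By \eqref{eq:pairs},
\[
|r\ell(\cP')-\ell(\cP)|\le\eps\ell(\cP),\qquad
\frac1x\sum_{p\in\cP}\Big\|\Sigma\Big(\frac{rx}{p'}\Big)-\Sigma\Big(\frac xp\Big)\Big\|
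\le\eps\ell(\cP)+o(1).
\]
Comparing \eqref{eq:T1} with \eqref{eq:T2} and dividing by $\ell(\cP)$, we obtain
\[
\limsup_{x\to\infty}\|M(rx)-M(x)\|
\le\frac{1+r}{\sqrt{\ell(\cP)}}+2\eps\le(3+r)\eps.
\]
As $r$ does not depend on $\eps$, this proves (i) for $t=r$, and therefore for
$t=r^k$ with $k\in\Z$.

Any $t>0$ can be written as $sr^k$ with $1\le s<r\le\rho$. For all $y>0$,
\[
\|M(sy)-M(y)\|
=\Big\|\frac{\Sigma(sy)-\Sigma(y)}{sy}-\Big(1-\frac1s\Big)M(y)\Big\|
\le2(s-1)+\frac1y.
\]
Taking $y=r^kx$ gives $\limsup_{x\to\infty}\|M(tx)-M(x)\|\le2(\rho-1)$.
Now let $\rho\to1$.

(ii) Let $\cP$ be a finite non-empty set of primes with $S_p=U$. By (i),
$\frac1x\Sigma(x/p)=\frac1pM(x)+o(1)$ for each $p\in\cP$. So \eqref{eq:T1} gives
$\limsup_{x\to\infty}\|M(x)-UM(x)\|\le\ell(\cP)^{-1/2}$, and $\ell(\cP)$ can be
taken arbitrarily large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hilbert}}

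Let $U$ be a frequent generator. If $G$ is orthogonal to the range of $I-U$, then
$\langle UG,G\rangle=\|G\|^2$, so $\|UG-G\|^2=\|UG\|^2-\|G\|^2\le0$. Hence
$H_0^\perp$ lies in the closed span of the ranges of the operators $I-U$. The
$M(x)$ are contractions commuting with every $U$, so
Proposition~\ref{prop:slow}(ii) shows that $M(x)F\to0$ for $F\in H_0^\perp$.

By commutativity, each $S_n$ maps $H_0$ into itself. From now on we restrict all
operators to $H_0$. Let $\cR$ be the set of primes $p$ for which $S_p$ was not a
frequent generator on $H$. Then $\ell(\cR)<\infty$ by finite generation, and
$S_p=I$ on $H_0$ for $p\notin\cR$. Define $C_n$ multiplicatively by $C_1=I$ and
$C_{p^k}=S_p^k-S_p^{k-1}$ for $k\ge1$. Then
\[
S_n=\sum_{m\mid n}C_m,\qquad
\sum_{m\ge1}\frac{\|C_m\|}m\le\prod_{p\in\cR}\Big(1+\frac2{p-1}\Big)<\infty.
\]
By dominated convergence,
\[
M(x)=\sum_{m\ge1}\frac{\lfloor x/m\rfloor}xC_m
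\longrightarrow\sum_{m\ge1}\frac{C_m}m=\prod_pE_p,
\qquad
E_p=\sum_{k\ge0}\frac{C_{p^k}}{p^k}
=\Big(1-\frac1p\Big)\Big(I-\frac{S_p}p\Big)^{-1}.
\]
This proves the formula. Moreover, $E_p=I$ for $p\notin\cR$, and
$\|E_p^{-1}\|\le\frac{p+1}{p-1}$ for all $p$. Thus the limit of $M(x)F$ has norm
at least $\|\Pi F\|\prod_{p\in\cR}\frac{p-1}{p+1}$, and this product is positive.
\qed

\begin{Remark}\label{rem:scalar}
For $H=\C$, Theorem~\ref{thm:hilbert} is Hal\'asz's theorem for finitely
generated completely multiplicative functions bounded by $1$. For
$S_n=\lambda(n)$ and $U=-1$, Proposition~\ref{prop:slow}(ii) is already the prime
number theorem in the form $\sum_{n\le x}\lambda(n)=o(x)$.
\end{Remark}

\subsection{Deduction of Theorem \ref{thm:weighted} and Theorem A}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Apply Theorem~\ref{thm:hilbert} to the operators $\overline{f(n)}S_n$ on
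$L^2(X)$. For all but finitely many $p$ we have $|f(p)|=1$, and hence
$\|S_pF-f(p)F\|_2=\|\overline{f(p)}S_pF-F\|_2$. Group the primes according to the
finitely many values of $\overline{f(p)}S_p$. We see that $\D_F(S,f)<\infty$ if
and only if every frequent generator fixes $F$. Thus $\Hilb_f=H_0$ and $P_f=\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We have just seen that $\Hilb_1$ consists of the functions fixed by every
frequent generator of $S$. So $\Ipr$ is the $\sigma$-algebra of sets that these
transformations preserve up to null sets. Considering level sets, we get
$\Hilb_1=L^2(X,\Ipr,\mu)$. Therefore $P_1F=\mathbb{E}(F\mid\sigma(\Ipr))$, and
\eqref{eq:A} is the case $f=1$ of Theorem~\ref{thm:weighted}. It also follows
that $S$ is pretentiously ergodic if and only if $\Hilb_1$ consists of the
constants.

The averages of a constant equal that constant. Hence the limit in \eqref{eq:A}
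is $\int_XF\dmu$ for all $F$ if and only if it vanishes for all $F$ of integral
zero. By Theorem~\ref{thm:weighted}, this means that every function of integral
zero is orthogonal to $\Hilb_1$, that is, $\Hilb_1$ consists of the constants.
\end{proof}

\section{Proof of Theorem B}

Let $T$ and $S$ be as in Theorem~B. Von Neumann's theorem handles constant $G$,
and $L^\infty(X)$ is dense in $L^2(X)$. So $T$ and $S$ are jointly ergodic if and
only if
\begin{equation}\label{eq:JE}
\lim_{N\to\infty}\bigg\|\frac1N\sum_{n=1}^NT^nF\cdot S_nG\bigg\|_2=0
\end{equation}
for all $F\in L^2(X)$ and all $G\in L^\infty(X)$ of integral zero. For fixed $G$,
the functions $F$ satisfying \eqref{eq:JE} form a closed subspace. We call an
eigenfunction of $T$ \emph{rational} if its eigenvalue is a root of unity.

\begin{Lemma}\label{lem:katai}
If $F\in L^2(X)$ is orthogonal to all rational eigenfunctions of $T$, then
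\eqref{eq:JE} holds for every $G\in L^\infty(X)$.
\end{Lemma}

\begin{proof}
We may assume that $\|F\|_2\le1$ and $\|G\|_\infty\le1$. For an integer $h\ne0$,
every $T^h$-invariant function is a finite sum of rational eigenfunctions. Hence
$\frac1N\sum_{n\le N}\langle T^{hn}F,F\rangle\to0$ by von Neumann's theorem.

By \eqref{eq:euler}, $S$ has a frequent generator $U$. Let $\cP$ be a finite
non-empty set of primes with $S_p=U$. Put $a_n=T^nF\cdot S_nG$ and
$V_{n,x}=\sum_{p\in\cP,\,p\le x/n}T^{pn}F$. Then
\[
\frac1x\bigg\|\sum_{p\in\cP}\sum_{n\le x/p}a_{pn}\bigg\|_2
=\frac1x\bigg\|\sum_{n\le x}V_{n,x}\cdot S_nUG\bigg\|_2
\le\bigg(\frac1x\sum_{n\le x}\|V_{n,x}\|_2^2\bigg)^{1/2}.
\]
When we expand the square, only the diagonal terms survive in the limit:
\[
\frac1x\sum_{n\le x}\|V_{n,x}\|_2^2
=\sum_{p,p'\in\cP}\frac1x\sum_{n\le x/\max(p,p')}\langle T^{(p-p')n}F,F\rangle
\longrightarrow\ell(\cP)\|F\|_2^2.
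\]
Lemma~\ref{lem:turan} now gives
$\limsup_{x\to\infty}\|\frac1x\sum_{n\le x}a_n\|_2\le2\ell(\cP)^{-1/2}$, and
$\ell(\cP)$ can be taken arbitrarily large.
\end{proof}

\begin{Lemma}\label{lem:periodic}
For each $q\in\N$, the following statements are equivalent.
\begin{itemize}
\item[\textup{(i)}] $\frac1N\sum_{n\le N}w(n)S_nG\to0$ in $L^2(X)$ whenever
$w:\N\to\C$ is $q$-periodic and $G\in L^\infty(X)$ has integral zero.
\item[\textup{(ii)}] $\Hilb_\chi=\{0\}$ for every primitive character $\chi$
whose modulus divides $q$ and exceeds $1$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) $\Longrightarrow$ (ii). Such a character is $q$-periodic and has mean value
zero. So $\frac1N\sum_{n\le N}\overline{\chi(n)}S_nG\to0$ both for bounded $G$ of
integral zero and for constant $G$. By Theorem~\ref{thm:weighted}, all of
$L^\infty(X)$ is orthogonal to $\Hilb_\chi$, whence $\Hilb_\chi=\{0\}$.

(ii) $\Longrightarrow$ (i). Let $\psi$ be a character whose modulus divides $q$.
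At all but finitely many primes it agrees with the primitive character inducing
it. So $\Hilb_\psi$ is either $\{0\}$ or $\Hilb_1$, and the latter consists of
the constants. In both cases $G\perp\Hilb_\psi$, and Theorem~\ref{thm:weighted}
gives $\frac1N\sum_{n\le N}\overline{\psi(n)}S_nG\to0$. For $1\le a\le q$ and
$d=\gcd(a,q)$, writing $n=dm$ and using the orthogonality of characters, we get
\[
\frac1N\sum_{\substack{n\le N\\ n\equiv a\ (\mathrm{mod}\ q)}}S_nG
=\frac1{\varphi(q/d)}\sum_{\psi\bmod q/d}\psi(a/d)\,
S_d\bigg(\frac1N\sum_{m\le N/d}\overline{\psi(m)}S_mG\bigg)\longrightarrow0.
\]
Multiply by $w(a)$ and sum over $a$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $Q$ be the set of $q\in\N$ for which $e(1/q)$ is an eigenvalue of $T$. By
ergodicity every eigenfunction has constant modulus, so its powers are again
eigenfunctions. Hence $Q$ is closed under taking divisors, and the roots of unity
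that occur as eigenvalues are exactly the numbers $e(a/q)$ with $q\in Q$ and
$a\in\Z$. In particular, a reduced fraction $a/q\in[0,1)$ lies in $\srat(T)$ if
and only if $q\in Q$. The condition $\srat(T)\cap\spr(S)=\{0\}$ therefore says
that statement (ii) of Lemma~\ref{lem:periodic} holds for every $q\in Q$.

By Lemma~\ref{lem:katai}, joint ergodicity is equivalent to \eqref{eq:JE} for
rational eigenfunctions $F$ and bounded $G$ of integral zero. If $TF=e(a/q)F$ and
$|F|=1$, the norm in \eqref{eq:JE} equals
$\|\frac1N\sum_{n\le N}e(an/q)S_nG\|_2$. The sequences $e(an/q)$ with $a\in\Z$
span the $q$-periodic sequences. Joint ergodicity therefore says that statement
(i) of Lemma~\ref{lem:periodic} holds for every $q\in Q$. By that lemma, the two
conditions coincide.
\end{proof}

\end{document}
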